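\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title{An effective linear bound in Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Dietmann recently proved that every sufficiently large integer is a sum of $O(k)$ $k$-th powers. We show that this happens as soon as the integer has polynomially many digits: there is an absolute constant $C$ such that every $N\ge k^{Ck^4}$ is a sum of $Ck$ positive $k$-th powers. We also prove the Hasse principle for indefinite diagonal equations of degree $k$ in $s\ge Ck$ variables, with a solution whose length is polynomial in $k$, $s$ and the length of the coefficients.
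\end{abstract}

\maketitle

\section{Introduction}

Waring's problem asks for representations
\begin{equation}\label{waring}
N=x_1^k+\dots+x_s^k
\end{equation}
in natural numbers. Let $G(k)$ be the least $s$ such that every large $N$ is a sum of at most $s$ $k$-th powers. The circle method predicts that a number of summands linear in $k$ is enough, both for solubility and for an asymptotic formula. For the asymptotic formula the known bounds are still quadratic in $k$. For $G(k)$, Vinogradov's order of magnitude $k\log k$ stood from 1935, the sharpest bound of that shape being due to Br\"udern and Wooley \cite{BW}.

Linear bounds appeared first over $\mathbb{F}_q[t]$. Yamagishi \cite{Y} established the asymptotic formula there with $4k+5$ summands when $k-1$ is a power of the characteristic. Sawin \cite{S} and Hase-Liu \cite{H} obtained linear bounds for large $q$ of characteristic exceeding $k$. Over the integers, the following theorem was proved very recently.

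\begin{thm}[Theorem 1.1, \cite{CD}]\label{thm CD}
One has $G(k)\ll k$.
\end{thm}

Davidson \cite{Da} has since shown that $G(k)\le 6.2k$ for large $k$.

The proof of Theorem \ref{thm CD} fixes $k$ and lets $N$ tend to infinity, and it states no bound for the point at which the conclusion sets in. Some restriction on $N$ is unavoidable, since $2^k-1$ requires $2^k-1$ summands. Effective forms of Vinogradov's bound are classical and underlie Dickson's work \cite{Di} on the ideal Waring problem, but they need $\gg k\log k$ summands. In this paper we obtain a threshold for $O(k)$ summands.

\begin{thm}\label{main}
There is an absolute, effectively computable constant $C\in\mathbb{N}$ such that for all $k\ge3$, every integer $N\ge k^{Ck^4}$ is a sum of $Ck$ positive $k$-th powers.
\end{thm}

Let $N_0(k,s)$ denote the largest integer that is not a sum of at most $s$ $k$-th powers of natural numbers. A sum of this kind not exceeding $k^k$ is determined by a multiset of $s$ elements of $\{0,1,\dots,k\}$, and there are at most $2^{s+k}$ such multisets. Hence the shape of the threshold in Theorem \ref{main} is correct.

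\begin{cor}
For all large $k$ we have $\frac12k^k<N_0(k,Ck)<k^{Ck^4}$. In particular, $\log\log N_0(k,Ck)\asymp\log k$.
\end{cor}

Our second result concerns the general diagonal equation
\begin{equation}\label{diag}
a_1x_1^k+\dots+a_sx_s^k=n .
\end{equation}

\begin{thm}\label{main 2}
There is an absolute, effectively computable constant $C$ with the following property. Let $k\ge3$, $s\ge Ck$ and $H\ge2$. Let $a_1,\dots,a_s,n$ be integers of absolute value at most $H$, with every $a_i\ne0$. Suppose that $k$ is odd or that the $a_i$ are not all of one sign. If \eqref{diag} has a solution in $\mathbb{Z}_p^s\setminus\{\mathbf 0\}$ for every prime $p$, then it has a solution in integers with
$$
0<|x_i|\le H^{Ck^5s}\qquad(1\le i\le s).
$$
\end{thm}

For fixed $k$ and $n=0$, bounds polynomial in the coefficients go back to Pitman \cite{P}, who used more variables. In Theorem \ref{main 2} the number of variables has the optimal order and the length of the solution is polynomial in the degree as well.

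We follow the method of factors and fibres of Chow and Dietmann. The $p$-adic Taylor expansion in Lemma \ref{powerful}, the bound on a fibre in Lemma \ref{fibre}, and the adaptive induction in Section \ref{large section} are all adapted from \cite{CD}. To make the method uniform in $k$ we change it in three ways.
\begin{itemize}
\item Our restricted variables are products of $O(k^2)$ primes from one dyadic interval. We need no information on the distribution of primes or smooth numbers in progressions.
\item We replace the appeal to decoupling by Vinogradov's classical mean value theorem, whose constants are explicit.
\item We deduce a pointwise minor arc bound from our own large value estimate. The spacing argument used for this is of the kind familiar from smooth Weyl sums \cite{V1}. However, the usual bound $O_{k,\varepsilon}(q^\varepsilon)$ for the number of $k$-th roots of unity modulo $q$ is not uniform enough here and has to be avoided.
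\end{itemize}

We note the limits of our results. The asymptotic formula that we prove, Theorem \ref{asymptotic}, has most of its variables restricted. We do not obtain the asymptotic formula for \eqref{waring} itself with $O(k)$ summands. Our constant $C$ is far larger than that of \cite{Da}, and we do not expect $k^4$ to be the true exponent in Theorem \ref{main}.

The paper is arranged as follows. Section \ref{prelim} contains notation and the analysis of the major arcs. In Section \ref{technical} we bound short exponential sums to powerful moduli and deduce the bound on a fibre. This is iterated in Section \ref{large section} to estimate large values, from which the minor arc bound follows in Section \ref{minor section}. Theorems \ref{main} and \ref{main 2} are proved in Sections \ref{asymptotic section} and \ref{diagonal section} respectively.

All implicit constants from here on are absolute and effective. We write $e(\theta)=e^{2\pi i\theta}$ and $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. The letter $p$ always denotes a prime.

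\section{Preliminary}\label{prelim}

Let $J_{b,n}(Z)$ be the number of solutions of
$$
z_1^j+\dots+z_b^j=z_{b+1}^j+\dots+z_{2b}^j\qquad(1\le j\le n)
$$
in integers $1\le z_i\le Z$. We use Vinogradov's mean value theorem in the following explicit form.

\begin{thm}[Chapter VI, Theorem 1, \cite{K}]\label{VMVT}
Let $n\ge3$ and $\tau\ge1$ be integers, and let $b=n\tau$. For $Z\ge1$ we have
$$
J_{b,n}(Z)\le b^{6b}(2n)^{4(n+1)b}Z^{2b-n(n+1)/2+\eta},\qquad
\eta=\tfrac12n(n+1)(1-1/n)^\tau .
$$
\end{thm}

Let $k\ge3$, and put $S(q,a)=\sum_{x=1}^qe(ax^k/q)$.

\begin{lem}\label{gauss}
If $p\ge16k^2$ and $p\nmid a$, then $|S(p^j,a)|\le p^{j-j/k}$ for all $j\ge1$. For all coprime $a$ and $q$ we have $|S(q,a)|\le e^{O(k^2)}q^{1-1/k}$.
\end{lem}

\begin{proof}
Let $p\nmid a$. By \cite[Lemmas 4.3 and 4.4]{V2} we have the following three facts. First, $|S(p,a)|\le(k-1)p^{1/2}$. Second, $S(p^j,a)=p^{j-1}$ when $p\nmid k$ and $2\le j\le k$. Third, $S(p^j,a)=p^{k-1}S(p^{j-k},a)$ when $j>k$.

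Since $(k-1)^{2k/(k-2)}\le16k^2$, the first assertion follows. For $p<16k^2$, the trivial bound for $j\le k$ and the third fact give $|S(p^j,a)|\le p^{1+j-j/k}$. The second assertion now follows from multiplicativity and Chebyshev's estimate.
\end{proof}

For $R,T\ge1$, let $\mathfrak{M}(R,T)$ be the set of $\alpha\in\mathbb{T}$ such that $\|\alpha-a/q\|\le R/T$ for some coprime $a,q$ with $1\le q\le R$. Let $\mathfrak{m}(R,T)$ be its complement.

Throughout the paper we put $t=5k$. Let $a_1,\dots,a_t$ be non-zero integers of absolute value at most $H$, and define
$$
g(\alpha)=\sum_{1\le x\le P}e(\alpha x^k),\qquad I(\xi)=\int_0^1e(\xi y^k)\,dy,
$$
$$
\mathfrak{S}(m)=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^qe(-ma/q)\prod_{i=1}^t\frac{S(q,a_ia)}{q},\qquad
\mathfrak{J}(\nu)=\int_{\mathbb{R}}e(-\nu\xi)\prod_{i=1}^tI(a_i\xi)\,d\xi .
$$

\begin{thm}\label{major}
Suppose $2\le R\le P^{1/6}$. For every $m\in\mathbb{Z}$,
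$$
\int_{\mathfrak{M}(R,P^k)}e(-m\alpha)\prod_{i=1}^tg(a_i\alpha)\,d\alpha
=P^{t-k}\Big(\mathfrak{S}(m)\mathfrak{J}(mP^{-k})+O\big(e^{O(k^3)}H^5R^{-1}\big)\Big).
$$
\end{thm}

\begin{proof}
The arcs are disjoint, and their total measure is at most $2R^3P^{-k}$. Let $\alpha=a/q+\beta$ lie on one of them. The function $e(a_i\beta x^k)$ has total variation $O(HR)$ on $[0,P]$. Comparing the sum over each class modulo $q$ with an integral, we get
$$
g(a_i\alpha)=Pq^{-1}S(q,a_ia)I(a_i\beta P^k)+O(HR^2).
$$
Both $g$ and this approximation are bounded by $P$, so the substitution costs $O(tHR^5P^{t-k-1})$, which is acceptable. What remains is $P^{t-k}$ times the product of the truncations of $\mathfrak{S}$ and $\mathfrak{J}$ to $q\le R$ and $|\xi|\le R$.

By Lemma \ref{gauss} we have $q^{-1}|S(q,a_ia)|\le e^{O(k^2)}(H/q)^{1/k}$. So the $q$-th term of $\mathfrak{S}(m)$ is at most $e^{O(k^3)}H^5q^{-4}$ in absolute value. Splitting the integral $I(\xi)$ at $y=|\xi|^{-1/k}$ shows that $I(\xi)\ll|\xi|^{-1/k}$. So the integrand of $\mathfrak{J}$ is bounded by $\min\{1,e^{O(k)}|\xi|^{-5}\}$. We may therefore remove both truncations.
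\end{proof}

As usual, absolute convergence gives $\mathfrak{S}(m)=\prod_p\sigma_p(m)$. Here $\sigma_p(m)$ is the limit of $p^{-j(t-1)}$ times the number of solutions of $\sum_{i\le t} a_iy_i^k\equiv m$ modulo $p^j$. By Fourier inversion, $\mathfrak{J}$ is the continuous density of $\sum_{i\le t}a_iy_i^k$ when the $y_i$ are independent and uniform on $[0,1]$.

Let $\mathcal{B}$ be the set of primes $p$ with $p<16k^2$ or $p\mid a_1\cdots a_t$.

\begin{lem}\label{series}
Suppose that for each $p\in\mathcal{B}$ there are an integer $\delta_p\ge0$ and $\mathbf{y}\in\mathbb{Z}_p^t$ with
$$
\sum_{i=1}^ta_iy_i^k\equiv m\pmod{p^{2\delta_p+1}},\qquad\ord_p(ka_1y_1^{k-1})\le\delta_p .
$$
Then $\mathfrak{S}(m)\ge\frac12\prod_{p\in\mathcal{B}}p^{-(2\delta_p+1)t}$.
\end{lem}

\begin{proof}
Let $p\in\mathcal{B}$. By Hensel's lemma, every $(y_2',\dots,y_t')$ congruent to $(y_2,\dots,y_t)$ modulo $p^{2\delta_p+1}$ extends to a $p$-adic solution. Hence $\sigma_p(m)\ge p^{-(2\delta_p+1)(t-1)}$. For $p\notin\mathcal{B}$, Lemma \ref{gauss} gives $|\sigma_p(m)-1|\le\sum_{j\ge1}p^{-4j}$, so the product over these primes is at least $1/2$.
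\end{proof}

\begin{lem}\label{integral}
If all $a_i=1$ and $1/2\le\nu\le1$, then $\mathfrak{J}(\nu)\gg1$. If $a_1>0>a_2$ and $|\nu|\le1/8$, then $\mathfrak{J}(\nu)\gg(kH)^{-7}$.
\end{lem}

\begin{proof}
In the first case $\mathfrak{J}(\nu)=\Gamma(1+1/k)^{5k}\nu^4/24\gg1$.

In the second case, each $|a_i|y_i^k$ has density at least $1/(kH)$ on $(0,1)$. Consider the event that $|a_2|y_2^k\in[3/8,5/8]$ and $|a_i|y_i^k\le1/(8t)$ for all $i\ge3$. It has probability at least $(4kH)^{-1}(8tH)^{-5}$. On this event $\nu-\sum_{i\ge2}a_iy_i^k$ lies in $[1/8,7/8]$, where $a_1y_1^k$ has density at least $1/(kH)$.
\end{proof}

\section{Technical Lemmas}\label{technical}

We first need a form of Vinogradov's inequality with explicit dependence on the degree.

\begin{lem}\label{weyl}
Let $\phi$ be a real polynomial of degree $d\ge4$ with leading coefficient $a/q$, where $(ad,q)=1$. Let $Z\ge q$ be an integer, and put $b=10d^2(d-1)$. Then
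$$
\Big|\sum_{z=1}^Ze(\phi(z))\Big|\le2q+d^{O(d)}Z\big(Z^{1/100}/q\big)^{1/(2b)} .
$$
\end{lem}

\begin{proof}
Let $n=d-1$. For $1\le h\le q$ put $S_h=\sum_{z=1}^Ze(\phi(z+h))$. This differs from our sum by at most $2q$. Let $\gamma_j(h)$ be the coefficient of $z^j$ in $\phi(z+h)$, so that $\gamma_n(h)=\gamma_n(0)+adh/q$. Then
$$
|S_h|^b=\Big|\sum_{\boldsymbol\lambda}c(\boldsymbol\lambda)e\Big(\sum_{j=1}^n\gamma_j(h)\lambda_j\Big)\Big| .
$$
Here $1\le\lambda_j\le bZ^j$, and $c(\boldsymbol\lambda)$ is the sum of $e(a(z_1^d+\dots+z_b^d)/q)$ over the tuples whose first $n$ power sums are $\lambda_1,\dots,\lambda_n$. In particular, $c(\boldsymbol\lambda)$ is independent of $h$ and $\sum|c(\boldsymbol\lambda)|^2\le J_{b,n}(Z)$.

We apply Cauchy's inequality to the sum over $\lambda_1,\dots,\lambda_{n-1}$, and then sum over $h$ using orthogonality. Each class modulo $q$ contains at most $2bZ^n/q$ values of $\lambda_n$, so
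$$
\sum_{h=1}^q|S_h|^{2b}\le2b^nZ^{n(n+1)/2}J_{b,n}(Z).
$$
In Theorem \ref{VMVT} take $\tau=10d^2$, so that $\eta\le d^2e^{-10d}<1/100$. The result follows on considering the $h$ for which $|S_h|$ is least.
\end{proof}

For the rest of this section $k$ exceeds a large absolute constant, and $c_1=10^{-6}$. We consider real numbers $X,r$ and a positive integer $m$ satisfying
\begin{equation}\label{range}
X\ge e^{k^2},\qquad1\le r\le k^{2/5},\qquad m^k\le X^r,\qquad p>k\text{ for all }p\mid m .
\end{equation}
We write $m_0$ for the product of the distinct primes dividing $m$, and $\omega$ for their number.

\begin{lem}\label{powerful}
Assume \eqref{range}. If $q\mid m^k$, $q\nmid m_0$ and $(a,q)=1$, then
$$
\Big|\sum_{\substack{1\le x\le X\\(x,m)=1}}e(ax^k/q)\Big|\le X^{1-c_1/r^3}.
$$
\end{lem}

\begin{proof}
Note that $m_0^{8r}\le X^{8r^2/k}\le X^{1/20}$. We distinguish two cases.

Case 1: $q\le X^{1/2}$. Choose $p$ with $p^2\mid q$. Let $m_1=m_0/(m_0,q)$ and $h=qm_1/p$, so that $m_0\mid h$ and $q\mid h^2$. For $(x,m)=1$ we have
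$$
\sum_{j=0}^{p-1}e\big(a(x+jh)^k/q\big)=e(ax^k/q)\sum_{j=0}^{p-1}e(akx^{k-1}m_1j/p)=0 .
$$
Thus every block of $qm_1$ consecutive integers contributes zero, and the sum is at most $qm_0\le X^{11/20}$.

Case 2: $q=X^U$ with $1/2<U\le r$. Let $d=\lceil8U\rceil-1$. Then $4\le d<8r<k$ and $X^{1/10}\le q^{1/(d+1)}\le X^{1/8}$. Define
$$
\Delta=\prod_{p\mid m}p^{\lfloor(\ord_pq)/(d+1)\rfloor+1},\qquad q'=q/(q,\Delta^d).
$$
Comparing exponents, we find that $m_0\mid\Delta$, $q\mid\Delta^{d+1}$ and $\Delta\le m_0q^{1/(d+1)}\le X^{1/4}$. We also find that
$$
X^{1/20}\le q^{1/(d+1)}m_0^{-d}\le q'\le q^{1/(d+1)}\le X^{1/8}.
$$

Split the sum into progressions $x=x_0+\Delta z$ $(1\le z\le Z)$, where $(x_0,m)=1$ and $X^{1/2}\le Z\le X$. On such a progression, $ax^k/q$ agrees modulo $1$ with a polynomial in $z$ of degree $d$. Its leading coefficient is $a\binom kdx_0^{k-d}\Delta^d/q$. As the primes dividing $q$ exceed $k$, this coefficient has reduced denominator $q'$, and $(d,q')=1$. By Lemma \ref{weyl} the progression contributes at most
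$$
2X^{1/8}+d^{O(d)}ZX^{-1/(500d^3)}\le Z\big(X^{-1/4}+d^{O(d)}X^{-3c_1/r^3}\big).
$$
This is at most $ZX^{-c_1/r^3}$, because $r^{-3}\log X\ge k^{4/5}$ while $d\log d\ll k^{2/5}\log k$. Summing over the progressions completes the proof.
\end{proof}

We can now bound the number of large values on a fibre of the map $\alpha\mapsto m^k\alpha$.

\begin{lem}\label{fibre}
Assume \eqref{range}. Let $w(x)$ be complex numbers, supported on the integers $1\le x\le X$ coprime to $m$, with $\sum|w(x)|^2\le B/X$. Suppose $2BW^2\le X^{c_1/r^3}$. Then for each $\beta\in\mathbb{T}$ there are at most $4k^\omega BW^2$ points $\alpha\in\mathbb{T}$ with
$$
m^k\alpha=\beta\qquad\text{and}\qquad\Big|\sum_xw(x)e(\alpha x^k)\Big|\ge1/W .
$$
\end{lem}

\begin{proof}
Let the points be $\alpha_1,\dots,\alpha_J$. For suitable $\theta_j$ of modulus $1$, Cauchy's inequality gives
\begin{equation}\label{gram}
\frac{J^2}{W^2}\le\frac BX\sum_{\substack{1\le x\le X\\(x,m)=1}}\Big|\sum_{j=1}^J\theta_je(\alpha_jx^k)\Big|^2 .
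\end{equation}
Group the $\alpha_j$ according to the value of $m_0\alpha_j\in\mathbb{T}$, and expand the square. By Lemma \ref{powerful}, the pairs from different groups contribute at most $J^2X^{1-c_1/r^3}$ to the sum over $x$.

A group with $J'$ members contributes $\sum_x|\psi(x^k)|^2$, where $\psi(y)=\sum\theta_je(b_jy/m_0)$ and the $b_j$ are distinct modulo $m_0$. Each class modulo $m_0$ contains $x^k$ for at most $2k^\omega X/m_0$ of our $x$, and $\sum_{y=1}^{m_0}|\psi(y)|^2=m_0J'$. So the group contributes at most $2k^\omega XJ'$.

The right hand side of \eqref{gram} is therefore at most $2k^\omega BJ+J^2/(2W^2)$, and the lemma follows.
\end{proof}

\section{Large Values}\label{large section}

Put $A=60/c_1$, and fix a multiple $K$ of $10$ with $K\ge160(5A+3)$. Let $k_0$ be a sufficiently large absolute integer constant. In this section and in Lemma \ref{pointwise} we assume $k\ge k_0$, and we put $L=Kk^2$.

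Let $\mathcal{P}$ be a set of $M\ge1$ primes in $(Q/2,Q]$. The only assumption we make on $\mathcal{P}$ is that
\begin{equation}\label{dense}
(16kL^2Q/M)^L\le Q^k .
\end{equation}
This implies
\begin{equation}\label{dense 2}
Q\ge e^k,\qquad2^L\le Q^k,\qquad16kL^2/M\le Q^{-1/2}.
\end{equation}
For $0\le\ell\le L$ we define
$$
F_\ell(\alpha)=M^{-\ell}\sum_{p_1,\dots,p_\ell\in\mathcal{P}}e\big(\alpha(p_1\cdots p_\ell)^k\big).
$$
Its coefficients are non-negative and have sum $1$. By unique factorization, each of them is at most
\begin{equation}\label{coefficient}
\ell!\,M^{-\ell}\le BQ^{-\ell},\qquad\text{where }B=(LQ/M)^L\le Q^k .
\end{equation}

\begin{thm}\label{large}
For $0\le\ell\le L$ and $W\ge1$ we have
$$
\meas\{\alpha\in\mathbb{T}:|F_\ell(\alpha)|\ge1/W\}\le Q^{-k\ell+5Ak^2}W^{2Ak}.
$$
\end{thm}

\begin{proof}
For real $v$, let
$$
E_\ell(v)=\{\alpha\in\mathbb{T}:|F_\ell(\alpha)|\ge2^\ell Q^{k-v}\},\qquad\mathcal{N}_\ell(v)=(Q/2)^{k\ell}\meas E_\ell(v).
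$$
The set $E_\ell(v)$ is empty when $v<k$. For $v\ge k$ put
$$
\Psi(\ell,v)=Av\big(2-\rho^{1/3}\big),\qquad\rho=v/(v+\ell).
$$
Then $Av\le\Psi\le2Av$, and
\begin{equation}\label{derivatives}
\frac{\partial\Psi}{\partial\ell}=\frac A3\rho^{4/3},\qquad\frac{\partial\Psi}{\partial v}\ge\frac{2A}3 .
\end{equation}
We claim that
\begin{equation}\label{claim}
\mathcal{N}_\ell(v)\le Q^{k\Psi(\ell,v)}\qquad(v\ge k).
\end{equation}
The theorem follows from this on taking $Q^v=2^\ell Q^kW\le Q^{2k}W$, since $2^{k\ell}\le Q^{k^2}$.

We prove \eqref{claim} by induction on $\ell$. It is trivial when $\ell\le Av$, and this includes the case $\ell=0$. Suppose then that $z=v/\ell<1/A$. Put
$$
X=Q^\ell,\qquad r=\Big(\frac{c_1}{2z}\Big)^{1/3},\qquad j=\lfloor r\ell/k\rfloor,\qquad V=2^{-\ell}Q^{v-k}.
$$
Since $z\ge1/(Kk)$, we have $1\le r\le k^{2/5}$. Since $\ell>k$, we have $1\le j\le\ell$ and $j\ge r\ell/(2k)$.

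Let $m$ be any product of $j$ primes from $\mathcal{P}$. Then \eqref{range} holds, and $X^{c_1/r^3}=Q^{2v}$. Let $F_\ell^{(m)}$ be the part of the sum $F_\ell$ in which no $p_i$ divides $m$. We split $E_\ell(v)$ into the set $E'$ of those $\alpha$ with $|F_\ell^{(m)}(\alpha)|\ge1/(2V)$ for every such $m$, and its complement $E''$.

We begin with $E'$. By \eqref{dense} and \eqref{coefficient}, Lemma \ref{fibre} applies to $F_\ell^{(m)}$ with $W=2V$. It shows that each fibre of $\alpha\mapsto m^k\alpha$ contains at most $16k^LBV^2\le Q^{2v-k}$ points of $E'$. Hence
$$
\meas\{\alpha\in E':m^k\alpha\in E_{\ell-j}(v)\}\le Q^{2v-k}(Q/2)^{-kj}\meas E_{\ell-j}(v).
$$
Now $F_\ell(\alpha)$ is the average of $F_{\ell-j}(m^k\alpha)$ over all $m=p_1\cdots p_j$, and $|F_{\ell-j}|\le1$. So for $\alpha\in E'$, a proportion at least $1/(2V)$ of the tuples $(p_1,\dots,p_j)$ have $|F_{\ell-j}(m^k\alpha)|\ge1/(2V)$. For these tuples $m^k\alpha\in E_{\ell-j}(v)$. Averaging over the tuples, we obtain
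$$
(Q/2)^{k\ell}\meas E'\le2VQ^{2v-k}\mathcal{N}_{\ell-j}(v)\le\tfrac12Q^{3v+k\Psi(\ell-j,v)}.
$$
By \eqref{derivatives},
$$
\Psi(\ell,v)-\Psi(\ell-j,v)\ge\frac{r\ell}{2k}\cdot\frac A3\Big(\frac z2\Big)^{4/3}\ge\frac{Ac_1^{1/3}v}{20k}\ge\frac{3v}k .
$$
Therefore $E'$ contributes at most $\frac12Q^{k\Psi(\ell,v)}$ to $\mathcal{N}_\ell(v)$.

Next let $\alpha\in E''$, so that $|F_\ell^{(m)}(\alpha)-F_\ell(\alpha)|>1/(2V)$ for some $m$. By inclusion and exclusion,
$$
F_\ell^{(m)}(\alpha)-F_\ell(\alpha)=\sum_{i=1}^\ell\binom\ell i(-M)^{-i}\sum_{p_1\mid m}\cdots\sum_{p_i\mid m}F_{\ell-i}\big((p_1\cdots p_i)^k\alpha\big).
$$
The $i$-th term has total weight at most $(L^2/M)^i\le4^{-i}Q^{-i/2}$. Hence there are $i\ge1$ and $p_1,\dots,p_i\in\mathcal{P}$ with $|F_{\ell-i}((p_1\cdots p_i)^k\alpha)|\ge Q^{i/2}/V$. It follows that $(p_1\cdots p_i)^k\alpha\in E_{\ell-i}(v-i/2)$. Multiplication by a non-zero integer preserves measure on $\mathbb{T}$. By the induction hypothesis and \eqref{derivatives}, we get
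$$
(Q/2)^{k\ell}\meas E''\le\sum_{i=1}^\ell Q^{2ki}\mathcal{N}_{\ell-i}(v-i/2)\le Q^{k\Psi(\ell,v)}\sum_{i\ge1}Q^{(2-A/3)ki}.
$$
The last sum is at most $1/2$, and \eqref{claim} follows.
\end{proof}

\section{A bound on the minor arcs}\label{minor section}

A single large value of $F_L$ produces many large values of a shorter sum. On the minor arcs these are well separated, and so Theorem \ref{large} yields a pointwise estimate. Put $c_2=1/(1280A)$.

\begin{lem}\label{pointwise}
Assume \eqref{dense}, and let $X=Q^L$. If $\alpha\in\mathfrak{m}(X^{1/10},X^k)$, then $|F_L(\alpha)|<X^{-c_2/k}$.
\end{lem}

\begin{proof}
Let $W=X^{c_2/k}>4$, and suppose that $|F_L(\alpha)|\ge1/W$. Put
$$
\ell=L/10,\qquad Y=Q^\ell=X^{1/10},\qquad T=(X/Y)^k .
$$
Let $y$ be the product of $\ell$ independent uniformly random elements of $\mathcal{P}$. Then $Q^{-k}Y\le y\le Y$. By \eqref{coefficient}, each value of $y$ has probability at most $Q^k/Y$. The set $\mathcal{Y}$ of values with $|F_{L-\ell}(y^k\alpha)|\ge1/(2W)$ has probability at least $1/(2W)$.

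Since $|F_{L-\ell}'|\le2\pi T$, each point $y^k\alpha$ with $y\in\mathcal{Y}$ is the centre of an arc of length $1/(4\pi WT)$ on which $|F_{L-\ell}|\ge1/(4W)$. By Theorem \ref{large}, a maximal $1/T$-separated set of such points has cardinality
\begin{equation}\label{clusters}
J\le Q^{5Ak^2}(4W)^{3Ak}.
\end{equation}
Hence $\mathcal{Y}$ is covered by $J$ sets of the form $\{y\in\mathcal{Y}:\|(y^k-y_0^k)\alpha\|<1/T\}$ with $y_0\in\mathcal{Y}$. We call these clusters.

By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le T/2$ and $|\beta|\le2/(qT)$. As $4Y^k\le T$, we have $|\beta(y^k-y_0^k)|\le1/(2q)$. So every $y$ in the cluster of $y_0$ satisfies
\begin{equation}\label{cluster}
y^k\equiv y_0^k\pmod q\qquad\text{and}\qquad|\beta(y^k-y_0^k)|<1/T .
\end{equation}
We show that, after discarding values of $y$ of total probability at most $1/(4W)$, each cluster has at most $Q^{2k^2}Y^{7/8}$ elements.

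Case 1: $q\le Y$. Since $\alpha$ is on the minor arcs, $|\beta|>YX^{-k}$. Also $|y^k-y_0^k|\ge|y-y_0|Q^{-k^2}Y^{k-1}$. Thus \eqref{cluster} gives $|y-y_0|<Q^{k^2}$, and nothing has to be discarded.

Case 2: $q>Y$. As $q\le Q^{kL}$, at most $2kL$ primes of $\mathcal{P}$ divide $q$. By \eqref{dense 2}, the probability that at least $i$ of the $\ell$ factors of $y$ divide $q$ is at most $(2kL^2/M)^i\le Q^{-i/2}$. We discard this event for $i=\lceil L/(20k)\rceil$. Its probability is at most $X^{-1/(40k)}\le1/(4W)$.

Write each remaining $y$ as $y_1y_2$, where $y_1$ is composed of primes dividing $q$ and $(y_2,q)=1$. Then $y_1^k\le Y^{1/2}$, and $y_1$ takes at most $(2kL+1)^L\le Q^k$ values. Fix $y_1$. By \eqref{cluster}, $y_2^k$ lies in one reduced class modulo $q_1=q/(q,y_1^k)$, and $q_1>Y^{1/2}$.

A reduced class modulo a prime power has at most $2k$ $k$-th roots. If some prime power dividing $q_1$ exceeds $Y^{1/4}$, there are thus at most $4kY^{3/4}$ choices for $y_2\le Y$. Otherwise, by multiplying together prime powers that exactly divide $q_1$, we find a divisor $q_2$ with $Y^{1/4}<q_2\le Y^{1/2}$. Modulo a prime power $p^j\ge4k^2$ there are at most $p^{j/2}$ roots. The remaining prime powers in $q_2$ have product $e^{O(k^2)}$. So there are at most $e^{O(k^2)}q_2^{1/2}$ roots modulo $q_2$, and at most $e^{O(k^2)}Y^{7/8}$ choices for $y_2$. Either way, the number of choices is at most $Q^{k^2}Y^{7/8}$, which proves our assertion.

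Combining it with \eqref{clusters}, we obtain
$$
\frac1{4W}\le JQ^{2k^2}Y^{7/8}\cdot\frac{Q^k}Y\le X^{(5A+3)/K-1/80}(4W)^{3Ak}.
$$
By the choice of $K$, this gives $X^{1/160}\le(4W)^{4Ak}<W^{8Ak}=X^{1/160}$, a contradiction.
\end{proof}

We now return to an arbitrary exponent $k\ge3$. The next theorem is all that we use from Sections \ref{technical} to \ref{minor section}.

\begin{thm}\label{minor}
There is an absolute constant $C_1$ with the following property. Let $k\ge3$, $D\in\mathbb{N}$ and $\log X\ge C_1k^3\log(kD)$. Then there are weights $w(y)\ge0$ of sum $1$, supported on integers $1\le y\le X$ in one reduced class modulo $D$, such that $F(\alpha)=\sum_yw(y)e(\alpha y^k)$ satisfies
$$
\int_{\mathfrak{m}(X^{1/10},X^k)}|F(\alpha)|^u\,d\alpha\le X^{-k-1}\qquad(u\ge C_1k).
$$
\end{thm}

\begin{proof}
We apply the preceding results with the exponent $\kappa=k_0k$ in place of $k$. Let $L=K\kappa^2$, $X_0=X^{1/k_0}$ and $Q=X_0^{1/L}$.

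If $C_1$ is large, then $\log Q$ exceeds a large multiple of $k\log(kD)$. In particular $Q>2D$, and $(Q/2,Q]$ contains at least $Q/(3\log Q)$ primes. So some reduced class modulo $D$ contains a set $\mathcal{P}$ of at least $Q/(3D\log Q)$ of them. Condition \eqref{dense} follows from
$$
K\kappa\log(48K^2\kappa^5D\log Q)\le\log Q,
$$
which holds when $C_1$ is large.

Let $w$ be the distribution of $(p_1\cdots p_L)^{k_0}$, where the $p_i$ are independent and uniform in $\mathcal{P}$. Then $F=F_L$, and $\mathfrak{m}(X^{1/10},X^k)\subseteq\mathfrak{m}(X_0^{1/10},X_0^\kappa)$. By Lemma \ref{pointwise}, $|F|<1/W$ on this set, where $W=X_0^{c_2/\kappa}>4$.

Suppose $u\ge4A\kappa+(k_0+2)\kappa/c_2$. We split the range of $|F|$ dyadically and use Theorem \ref{large}, noting that $Q^{5A\kappa^2}\le X_0$. The integral is then at most
$$
\sum_{j\ge0}(2^jW)^{-u}X_0^{1-\kappa}(2^{j+1}W)^{2A\kappa}\le2X_0^{1-\kappa}W^{4A\kappa-u}\le X_0^{-\kappa-k_0}=X^{-k-1}.\qedhere
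$$
\end{proof}

\section{Asymptotic Formula and $N_0(k,s)$}\label{asymptotic section}

Let $X$, $w$ and $F$ be as in Theorem \ref{minor}, with $C_1$ sufficiently large. Recall that $t=5k$, and let $u\ge C_1k$ be an integer. Let $a_1,\dots,a_t,b_1,\dots,b_u$ be non-zero integers, and let $n\in\mathbb{Z}$. For $\mathbf{y}\in\mathbb{N}^u$ we write
$$
w(\mathbf{y})=w(y_1)\cdots w(y_u),\qquad m_{\mathbf{y}}=n-b_1y_1^k-\dots-b_uy_u^k .
$$
Let $\mathcal{R}(n)$ be the number of solutions of $a_1x_1^k+\dots+a_tx_t^k=m_{\mathbf{y}}$ with $1\le x_i\le P$, each solution $(\mathbf{x},\mathbf{y})$ being counted with weight $w(\mathbf{y})$.

\begin{thm}\label{asymptotic}
Suppose that all $|a_i|,|b_j|\le X^{1/100}$ and that $X^k\le P^k\le X^{k+1/100}$. Then
$$
\mathcal{R}(n)=P^{t-k}\Big(\sum_{\mathbf{y}}w(\mathbf{y})\mathfrak{S}(m_{\mathbf{y}})\mathfrak{J}(m_{\mathbf{y}}P^{-k})+O\big(X^{-1/10}\big)\Big).
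$$
\end{thm}

\begin{proof}
By orthogonality,
$$
\mathcal{R}(n)=\int_{\mathbb{T}}e(-n\alpha)\prod_{i=1}^tg(a_i\alpha)\prod_{j=1}^uF(b_j\alpha)\,d\alpha .
$$
Let $R=X^{1/6}$. On $\mathfrak{M}(R,P^k)$ we expand the sums $F$ and apply Theorem \ref{major} to each $m_{\mathbf{y}}$. This gives the main term, with an error $O(e^{O(k^3)}X^{-7/60}P^{t-k})$. The error is acceptable when $C_1$ is large.

If $b_j\alpha\in\mathfrak{M}(X^{1/10},X^k)$, then $\alpha$ lies within $X^{1/10-k}\le RP^{-k}$ of a rational number with denominator at most $|b_j|X^{1/10}\le R$. So for $\alpha\in\mathfrak{m}(R,P^k)$, every $b_j\alpha$ lies in $\mathfrak{m}(X^{1/10},X^k)$. By H\"older's inequality, Theorem \ref{minor} and the bound $|g|\le P$, the minor arcs contribute at most $P^tX^{-k-1}\le P^{t-k}X^{-99/100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be a large integer and $N\ge k^{Ck^4}$. Take $n=N$ and all $a_i=b_j=1$, and put
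$$
u=(C-5)k,\qquad D=1,\qquad P^k=N,\qquad X^k=N/(2u).
$$
Then $\log X\ge\frac12Ck^3\log k$, so Theorems \ref{minor} and \ref{asymptotic} apply.

If $w(\mathbf{y})\ne0$, then $N/2\le m_{\mathbf{y}}\le N$. Hence $\mathfrak{J}(m_{\mathbf{y}}P^{-k})\gg1$ by Lemma \ref{integral}. Every $p$-adic integer is a sum of $4k$ $k$-th powers in $\mathbb{Z}_p$, at least one of which is a unit \cite[Section 2.6]{V2}. So Lemma \ref{series} applies with $\delta_p=\ord_pk$, and it gives
$$
\mathfrak{S}(m_{\mathbf{y}})\ge\frac12\Big(k^2\prod_{p<16k^2}p\Big)^{-5k}\ge e^{-O(k^3)}.
$$
For large $C$ the main term in Theorem \ref{asymptotic} exceeds the error term. Thus $\mathcal{R}(N)>0$, and $N$ is a sum of $t+u=Ck$ positive $k$-th powers.
\end{proof}

\section{Diagonal Equations}\label{diagonal section}

For a general equation, the first $t$ variables need not represent every $p$-adic integer. We use the modulus $D$ in Theorem \ref{minor} to keep the other variables close to a given local solution.

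\begin{proof}[Proof of Theorem \ref{main 2}]
After permuting the variables, and changing their signs if $k$ is odd, we may assume that $a_1>0>a_2$. Put $\Lambda=k^2s\log H$. Let $\mathcal{B}$ be defined from $a_1,\dots,a_t$ as in Section \ref{prelim}. Write $n^*=n$ if $n\ne0$, and $n^*=1$ otherwise.

Fix $p\in\mathcal{B}$. Put $\nu_p=\ord_p(ka_1\cdots a_sn^*)$ and $\lambda_p=2\nu_p+1$. We first observe that there are a solution $\boldsymbol\xi\in\mathbb{Z}_p^s$ of \eqref{diag} and an index $j$ with
$$
\ord_p(ka_j\xi_j^{k-1})\le\nu_p .
$$
Indeed, if $n=0$ we may scale a non-zero solution so that some coordinate is a unit. If $n\ne0$, any solution has $\ord_p(a_j\xi_j^k)\le\ord_pn$ for some $j$.

If $\ord_p\xi_1>\lambda_p$, then $j\ne1$. In that case we replace $\xi_1$ by $p^{\lambda_p}$, which preserves \eqref{diag} modulo $p^{2\nu_p+1}$, and we adjust $\xi_j$ by Hensel's lemma. So in all cases we obtain a solution $\boldsymbol\xi^{(p)}$ whose first coordinate has order at most $\lambda_p$. With $\delta_p=k\lambda_p$, it satisfies
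\begin{equation}\label{nonsingular}
\ord_p\big(ka_1(\xi_1^{(p)})^{k-1}\big)\le\delta_p .
\end{equation}

Let $D=\prod_{p\in\mathcal{B}}p^{2\delta_p+1}$. Then $\log D\ll k(k^2+s\log H)\ll\Lambda$. Put $\log X=C_2k^3\Lambda$, where $C_2$ is a large absolute constant. Theorem \ref{minor} provides weights supported on a reduced class $y_0$ modulo $D$. Let $u=s-t$. By the Chinese remainder theorem, for $1\le j\le u$ we can choose $1\le d_j\le D$ with
$$
d_jy_0\equiv\xi_{t+j}^{(p)}\pmod{p^{2\delta_p+1}}\qquad(p\in\mathcal{B}).
$$
Set $b_j=a_{t+j}d_j^k$ and $P^k=8sHD^kX^k$. Since $\log(8sHD^k)\ll k\Lambda$, the hypotheses of Theorem \ref{asymptotic} hold.

Suppose $w(\mathbf{y})\ne0$. Then $|m_{\mathbf{y}}|\le P^k/8$, and
$$
m_{\mathbf{y}}\equiv\sum_{i=1}^ta_i\big(\xi_i^{(p)}\big)^k\pmod{p^{2\delta_p+1}}\qquad(p\in\mathcal{B}).
$$
By \eqref{nonsingular} and Lemmas \ref{series} and \ref{integral},
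$$
\mathfrak{S}(m_{\mathbf{y}})\mathfrak{J}(m_{\mathbf{y}}P^{-k})\gg D^{-5k}(kH)^{-7}\ge e^{-O(k\Lambda)} .
$$
For large $C_2$ this exceeds the error term in Theorem \ref{asymptotic}, so $\mathcal{R}(n)>0$. Given a solution counted by $\mathcal{R}(n)$, we put $x_{t+j}=d_jy_j$. This gives a solution of \eqref{diag} with
$$
0<x_i\le\max\{P,DX\}\le e^{O(k^3\Lambda)}=H^{O(k^5s)}\qquad(1\le i\le s).\qedhere
$$
\end{proof}

\end{document}
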